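\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\exit}{\operatorname{exit}}

\title{Convex Hulls of Simple Paths under Cuts, and the Complexity of
CSG Conversion and Douglas--Peucker Simplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two classical algorithms that recursively split a simple polygonal
path at vertices of its convex hull: the conversion of a simple polygon into a
constructive solid geometry (CSG) formula, and Douglas--Peucker line
simplification. Hershberger and Snoeyink [Comput.\ Geom.\ 1998] stated
$O(n\log^* n)$ time bounds for both and raised the question of linear-time
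solutions. We show that linear time is possible for the first problem and
impossible for the second. We give a deterministic data structure that
maintains the convex hulls of all pieces of an $n$-vertex simple path under any
online sequence of edge deletions in $O(n)$ total time. It yields optimal
$O(n)$-time algorithms for the CSG formula and for the convex differences tree
of a simple polygon. It also computes the Douglas--Peucker simplification of a
simple path in $O(n+k\log n)$ time, where $k$ is the output size. We prove a
matching lower bound for algebraic computation trees, even for $x$-monotone
paths. In particular, Douglas--Peucker simplification requires
$\Omega(n\log n)$ time in this model, so the $O(n\log^* n)$ bound stated for it
cannot hold in the worst case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The convex hull of a simple polygonal path can be found in linear
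time~\cite{Melkman}. Several classical algorithms need many such hulls: they
split the path at a hull vertex and continue recursively on the two parts. If
every hull is computed from scratch, unbalanced splits lead to quadratic
running time. The question is how much of this work can be shared.

One example comes from solid modeling. Each edge of a simple polygon determines
a halfplane, namely the one that locally contains the polygon. A \emph{CSG
formula} expresses the polygon by intersections and unions of these halfplanes,
using each of them exactly once. Dobkin, Guibas, Hershberger, and
Snoeyink~\cite{DGHS} showed how to construct such a formula by recursive
splitting in $O(n\log n)$ time. A related representation is the \emph{convex
differences tree}, which describes a polygon as its convex hull minus its
pockets and describes the pockets recursively. Rappoport~\cite{Rappoport}
computed it in $O(n\log n)$ time.

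Another example is the line simplification method of Ramer~\cite{Ramer} and of
Douglas and Peucker~\cite{DP}, a standard tool in cartography. Given a path
$p_0,\dots,p_{n-1}$ and a tolerance $\varepsilon$, it retains the two endpoints
and calls $\textsc{Simplify}(0,n-1)$. The call $\textsc{Simplify}(i,j)$ finds a
vertex $p_r$, $i<r<j$, farthest from the line through $p_i$ and $p_j$. If there
is no such vertex, or its distance is at most $\varepsilon$, the call returns.
Otherwise it retains $p_r$ and calls $\textsc{Simplify}(i,r)$ and
$\textsc{Simplify}(r,j)$. The output is the set of retained vertices. A common
variant measures distances to the segment $p_ip_j$ instead of the line.
Hershberger and Snoeyink~\cite{HS92} implemented the line version for simple
paths in $O(n\log n)$ time.

Hershberger and Snoeyink~\cite{HS98} later gave an $O(n\log^* n)$ method for
maintaining hulls under splits at extreme points. They concluded that both CSG
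conversion and line simplification are easier than sorting, and asked whether
the two problems have practical linear-time solutions. We know of no
improvement since then, and of no superlinear lower bound.

\subsection{Our results}

We determine the complexity of both problems; see Table~\ref{tab:results}.
First, we maintain the hulls of the pieces of a simple path in $O(n)$ total
time. The path may be cut anywhere, not only at hull vertices. This gives
linear-time algorithms for CSG formulas and convex differences trees. These
results are asymptotic, and we make no claim about their speed in practice.

Second, we show that the Douglas--Peucker simplification of a simple path has
complexity $\Theta(n+k\log n)$, where $k$ is the number of retained vertices.
The lower bound holds for algebraic computation trees. It applies to
$x$-monotone paths, to both distance measures, and to every algorithm that
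produces the same output, however it does so. Thus the $O(n\log n)$ bound
of~\cite{HS92} is optimal as a function of $n$.

\begin{table}[t]
\centering
\caption{Time bounds for simple paths and polygons with $n$ vertices. The
earlier bounds in the first row are for splits at hull vertices.}
\label{tab:results}
\smallskip
\small
\begin{tabular}{lll}
Problem & Earlier work & This paper\\
\hline
Hulls of all pieces & $O(n\log n)$ \cite{DGHS}, $O(n\log^*n)$ \cite{HS98}
  & $O(n)$, Theorem~\ref{thm:cut}\\
CSG formula & $O(n\log n)$ \cite{DGHS}, $O(n\log^*n)$ \cite{HS98}
  & $O(n)$, Theorem~\ref{thm:csg}\\
Convex differences tree & $O(n\log n)$ \cite{Rappoport}
  & $O(n)$, Theorem~\ref{thm:cdt}\\
Douglas--Peucker & $O(n\log n)$ \cite{HS92}, $O(n\log^*n)$ stated in \cite{HS98}
  & $\Theta(n+k\log n)$, Theorem~\ref{thm:dp}\\
\hline
\end{tabular}
\end{table}

The lower bound contradicts the $O(n\log^*n)$ bound for line simplification
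in~\cite{HS98}, understood as a worst-case bound for computing the exact output
by arithmetic operations and comparisons. We do not single out a faulty step in
that paper, and we use none of its results. The obstacle is unrelated to hull
maintenance. A CSG step splits at the vertex it has searched for, so the search
can be charged to the smaller side of the split. A Douglas--Peucker step
compares the extreme vertices on the two sides of a line and splits at only one
of them. We show that ruling out the other one can cost $\Omega(\log n)$ per
step.

Our data structure combines several ideas. A piece is stored as two stacks of
partial hulls, as in the path hulls of~\cite{DGHS} and in~\cite{FHS}. The stacks
hold blocks of rapidly growing sizes, so that the polylogarithmic cost of
merging hulls can be spread over the vertices of a block. Brewer, Brodal, and
Wang~\cite{BBW} use this technique for updates at the ends of a path. With cuts
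we must also merge a small block into a very large hull without paying for the
size of that hull. We make this cost depend only on the block and on the number
of hull vertices that it hides, and we prove that a vertex is hidden only a
constant number of times per block size. A further charging argument handles
the case in which the hull of one stack contains the other.

\subsection{Other related work}

Chazelle and Guibas~\cite{CG} observed that the hulls of two subpaths of a
simple path have at most two common tangents. Guibas, Hershberger, and
Snoeyink~\cite{GHS} showed how to merge such hulls by nested binary search, and
how to answer queries on the hull of any subpath in $O(\log n)$ time. The space
for these queries was reduced to $O(n)$ by Wang~\cite{Wang20}. Logarithmic time
per query gives only $O(n\log n)$ for the recursions above.

For paths that change only at their ends, Friedman, Hershberger, and
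Snoeyink~\cite{FHS} obtained logarithmic amortized update time. Brewer, Brodal,
and Wang~\cite{BBW} obtained constant worst-case update time with logarithmic
query time, and proved this optimal by encoding searches as lines tangent to a
parabola. Our lower bound uses the same encoding. In their setting the adversary
issues the updates and queries, whereas we must force the Douglas--Peucker
recursion to issue the searches by itself. Wang~\cite{Wang23} maintained the
hull of a sliding window over sorted points in constant amortized time. For
arbitrary point sets, deletions can be handled in $O(n\log n)$ total
time~\cite{HSuri}.

\paragraph{Notation.}
Our algorithms are deterministic and run on the real RAM. All inputs are in
general position, meaning that no three vertices are collinear. Let
$\pi=p_0,\dots,p_{n-1}$ be a simple path. We identify a vertex with its index
and a subpath with an interval $I=[i,j]$ of indices. The convex hull of $I$ is
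$\ch(I)$, and its edges are directed counterclockwise. A hull with one vertex
has no edges, and a hull with two vertices has two opposite edges. Thus a
directed pair of vertices of $I$ is an edge of $\ch(I)$ exactly when no vertex
of $I$ lies strictly to its right. If $J\subseteq I$, an edge of $\ch(J)$
\emph{survives in} $I$ if it is an edge of $\ch(I)$, and is \emph{lost}
otherwise. We write $\first(I)$ and $\last(I)$ for the vertices of $\ch(I)$
with the smallest and largest index. For a direction $u$, let
$\sigma_I(u)=\max_{r\in I}\langle p_r,u\rangle$. A vertex attaining the maximum
is \emph{extreme} in direction $u$. Normals of hull edges point outward.

\paragraph{Outline.}
Section~\ref{sec:cut} describes the data structure. Section~\ref{sec:polygon}
applies it to polygons. Section~\ref{sec:dp} proves the bounds for line
simplification; the lower bound there can be read independently of the rest.

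\section{The path cutting problem}
\label{sec:cut}

We maintain a partition of $\pi$ into intervals called \emph{pieces}. Initially
the only piece is $[0,n-1]$. Each operation receives a pointer to a piece.

\begin{theorem}
\label{thm:cut}
For a simple path with $n$ vertices, there is a data structure of $O(n)$ space
with the following operations on a piece $I=[i,j]$.
\begin{enumerate}
\item $\textsc{Cut}(I,r)$ replaces $I$ by $[i,r]$ and $[r+1,j]$, where
$i\le r<j$. The preprocessing and any online sequence of cuts take $O(n)$ time
in total.
\item $\textsc{Extreme}(I,u)$ returns a vertex $p_r$ of $I$ that is extreme in
direction $u$, in $O(\log(2+\min\{r-i,\,j-r\}))$ amortized time.
\item $\textsc{Report}(I)$ lists the $h$ vertices of $\ch(I)$ in order, in
$O(h)$ amortized time.
\end{enumerate}
\end{theorem}

\paragraph{Remark.}
We can also split at a vertex so that it belongs to both parts. Subdivide each
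edge $p_{r-1}p_r$ by a vertex $p'_r$ infinitesimally close to $p_r$, and restore
general position by an even smaller symbolic perturbation~\cite{EM}. The path
remains simple, and cutting the edge $p'_rp_r$ performs the split. The hull of a
piece becomes the hull of the original subpath when the two copies of each
vertex are identified. All our geometric tests have constant size, so the
perturbation costs only a constant factor.

\subsection{Basic lemmas}

The first lemma collects known facts~\cite{CG,GHS} in the form that we need.

\begin{lemma}
\label{lem:geometry}
Let $I=X\cup Y$, where the interval $X$ immediately precedes the interval $Y$.
\begin{enumerate}
\item The vertices of $\ch(I)$ that belong to $X$ are cyclically consecutive.
Hence either $\ch(I)$ equals $\ch(X)$ or $\ch(Y)$, and $\sigma_X-\sigma_Y$ has
no zero, or exactly two edges of $\ch(I)$, the \emph{bridges}, join $X$ and $Y$.
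In the latter case $\sigma_X-\sigma_Y$ vanishes exactly at the two bridge
normals and has opposite signs on the two arcs between them.
\item Counterclockwise along $\ch(I)$, the indices increase from $\first(I)$ to
$\last(I)$ and then decrease.
\item List the edges of $\ch(Y)$ counterclockwise from $\first(Y)$. Those that
survive in $I$ form a contiguous sublist. If both edges at $\first(Y)$ survive,
then $\ch(I)=\ch(Y)$. The same holds for $X$, with $\last(X)$ in place of
$\first(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose four vertices of $\ch(I)$ alternate between $X$ and $Y$. Then two
disjoint subpaths inside $\ch(I)$ join alternating boundary points, which is
impossible. A zero of $\sigma_X-\sigma_Y$ is a supporting line that touches both
sets, and by general position this line contains a bridge. This proves~(1).

If a hull vertex $v\ne\first(I)$ had two neighbors of larger index, the hull
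vertices with index at most $v$ would not be consecutive, contrary to~(1). So
the cyclic sequence of indices has a single local minimum, which proves~(2).

If both edges at $\first(Y)$ survive, then $\first(Y)$ is a local minimum on
$\ch(I)$. By~(2) it equals $\first(I)$, so $\ch(I)=\ch(Y)$. Otherwise, by~(1),
the surviving edges form a possibly empty path that misses the first or the
last edge of the list. Such a path is a contiguous sublist. The argument for
$X$ is symmetric.
\end{proof}

We store sequences in persistent finger trees. Such trees were developed by
Kaplan and Tarjan~\cite{KT}. We use the version of Hinze and Paterson, with each
node annotated by its size and its last item.

\begin{lemma}[Hinze and Paterson~\cite{HP}]
\label{lem:finger}
Sequences can be represented so that no operation destroys its arguments and the
following amortized bounds hold, even if versions are reused.
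\begin{enumerate}
\item Reading the length, and reading, adding, or removing an end item, take
$O(1)$ time.
\item Concatenating sequences of lengths $a$ and $b$ takes
$O(\log(2+\min\{a,b\}))$ time.
\item Finding an item, or splitting at it, takes $O(\log(2+d))$ time, where $d$
is its distance from the nearer end. The item may be given by its position, or
as the first item satisfying a constant-time predicate that is false on a prefix
and true on the rest.
\end{enumerate}
\end{lemma}

From now on, bounds for single operations are amortized in this sense. Bounds on
total time are therefore worst-case bounds.

The \emph{record} of an interval $I$ consists of its endpoints and two such
sequences. The \emph{ascending list} holds the edges of $\ch(I)$ from
$\first(I)$ to $\last(I)$. The \emph{descending list} holds the remaining edges,
from $\last(I)$ back to $\first(I)$. Indices are monotone along each list by
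Lemma~\ref{lem:geometry}(2).

\begin{lemma}
\label{lem:extreme}
Given the record of $I=[i,j]$, an extreme vertex $p_r$ in a given direction can
be found in $O(\log(2+\min\{r-i,\,j-r,\,h\}))$ time, where $h$ is the number of
edges of $\ch(I)$.
\end{lemma}

\begin{proof}
Assume $h>0$. Measure angles counterclockwise from the normal of the first
ascending edge. The angles of the normals increase along the ascending list and
then along the descending list. If the query direction comes after all of them,
return $\first(I)$. Otherwise return the tail $p_r$ of the first edge whose
normal does not come before the query direction. One comparison identifies the
list containing this edge. Since indices are monotone along that list, the edge
is within $1+\min\{r-i,j-r,h\}$ positions of an end. Apply
Lemma~\ref{lem:finger}(3).
\end{proof}

The next lemma refines the merging procedure of~\cite{GHS}. Its running time
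does not depend on $|Y|$.

\begin{lemma}
\label{lem:merge}
Let $X$ and $Y$ be adjacent intervals, in either order, and let $w$ be the number
of edges of $\ch(Y)$ that are lost in $X\cup Y$. From the records of $X$ and $Y$
we can compute the record of $X\cup Y$, and the bridges if they exist, in
$O(\log^2(2+|X|+w))$ time.
\end{lemma}

\begin{proof}
By symmetry, let $X$ precede $Y$, and put $I=X\cup Y$. Let $f_1,\dots,f_h$ be
the edges of $\ch(Y)$ counterclockwise from $\first(Y)$. We can access $f_d$ and
$f_{h+1-d}$ in $O(\log(2+d))$ time. An extreme query on $X$ then \emph{tests}
whether the edge survives. We first find the path formed by the vertices of
$\ch(I)$ that belong to $Y$.

For $d=1,2,4,\dots$ with $d\le h/2$, test $f_d$ and $f_{h+1-d}$, and stop as soon
as both survive. If we stop at $d=1$, return the record of $Y$. Suppose we stop
at $d>1$. An edge tested in the previous round was lost, and by
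Lemma~\ref{lem:geometry}(3) so were all edges between it and the nearer end of
the list. Hence $w\ge d/2$. Binary searches among the first $d$ and the last $d$
edges find the surviving sublist.

Suppose we never stop. Then $X$ has a vertex on $\ch(I)$. Also $h\le4w$: if
$h>0$, the last round has $d>h/4$, and a lost edge has only lost edges on one of
its two sides in the list. We can therefore afford searches on all of $\ch(Y)$.
If $|X|\ge2$, test the two edges at $\last(X)$ by extreme queries on $Y$. If both
survive, return the record of $X$. Otherwise let $u$ be the normal of a lost one.
If $|X|=1$, let $u$ point from $X$ to any vertex of $Y$. In both cases
$\sigma_Y(u)>\sigma_X(u)$, so an extreme vertex $y$ of $Y$ in direction $u$ is a
vertex of $\ch(I)$. If no edge of $\ch(Y)$ at $y$ survives, the path is $y$
alone. Otherwise, binary searches on the two sides of a surviving edge find the
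surviving sublist.

Let the path run from $a$ to $b$. Both points lie outside $\ch(X)$. The bridges
are a tangent from $a$ and a tangent from $b$ to $\ch(X)$, and the usual binary
search finds them with $O(\log(2+|X|))$ accesses. They determine the surviving
edges of $\ch(X)$. The ascending list of $I$ consists of the surviving ascending
edges of $\ch(X)$, the bridge into $a$, and the surviving ascending edges of
$\ch(Y)$. The descending list is formed similarly. Assembling them takes a
constant number of splits and concatenations, and each split of a list of $Y$
discards at most $w$ edges.

We have used $O(\log(2+|X|+w))$ steps, each taking $O(\log(2+|X|+w))$ time.
\end{proof}

\subsection{Structure of a piece}

A \emph{block} of \emph{level} $t$ is an interval
$[a2^t,(a+1)2^t-1]\subseteq[0,n-1]$. It is \emph{odd} or \emph{even} according to
the parity of $a$. Each block of positive level has pointers to its two halves.
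We compute the records of all blocks bottom-up by Lemma~\ref{lem:merge}. This
takes $\sum_t (n/2^t)\cdot O((t+1)^2)=O(n)$ time.

The maximal blocks contained in a piece $I$ partition $I$. A maximal odd block of
level $t$ is preceded by fewer than $2^t$ indices of $I$, since otherwise it
could be doubled. Likewise, a maximal even block of level $t$ is followed by
fewer than $2^t$ indices of $I$. Consequently the odd blocks come first, with
strictly increasing levels, and the even blocks follow, with strictly decreasing
levels. The union of the odd blocks is the \emph{left wing} $L$, and the union of
the even blocks is the \emph{right wing} $R$. A wing is \emph{covered} if it is
empty or lies in the hull of the other wing. For each piece we store the
following.

\begin{enumerate}
\item A \emph{left stack}. If $L$ consists of the blocks $B_1,\dots,B_s$ in path
order, its \emph{entries} are the intervals $S_q=B_q\cup\dots\cup B_s$, each with
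its record. The entry $S_1=L$ is on top. We call $B_q$ the block of the entry
$S_q$, and the level of $B_q$ the level of $S_q$. A \emph{right stack} stores the
prefixes of $R$ symmetrically.
\item The hulls $\ch(L)$ and $\ch(R)$ as circular doubly linked lists, with the
pointers stored at the vertices.
\item The \emph{status}: which wing is covered or, if neither is, the two bridges
between $L$ and $R$.
\item The record of $I$.
\end{enumerate}

Item~4 supports \textsc{Extreme} and \textsc{Report} within the bounds of
Theorem~\ref{thm:cut}. Items~1, 3, and~4 can be built from the block records with
$O(\log(2|I|))$ merges, in $O(\log^3(2|I|))$ time. We do this for the initial
piece, and we build its linked lists in $O(n)$ time. It remains to implement
cuts.

\subsection{Updating the wings}

Consider $\textsc{Cut}(I,r)$ with $I=[i,j]$. We describe the case $r\in L$, a
\emph{left cut}. Otherwise both $r$ and $r+1$ lie in $R$, and the procedure and
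its analysis are mirror images.

Let $B$ be the maximal block containing $r$, and let $t$ be its level. We call
$t$ the level of the cut. Walking down the left stack finds $B$ in $O(t+1)$ time.
The \emph{minor} piece $[i,r]$ has fewer than $2^{t+1}$ vertices. We build its
stacks, status, and record from scratch in $O((t+1)^3)$ time.

The \emph{main} piece $I'=[r+1,j]$ inherits both stacks of $I$. The part of $B$
after $r$ is a proper suffix of $B$, so its maximal blocks are odd and have
distinct levels below $t$. Hence the wings of $I'$ are $L'=L\cap I'$ and $R$. We
pop the left stack through the entry of $B$. We then push the maximal blocks of
this suffix, largest first. Pushing a block $D$ onto an entry $S$ computes the
record of $D\cup S$ by Lemma~\ref{lem:merge}, with $X=D$ and $Y=S$. On an empty
stack we simply use the record of $D$. We call these pushes \emph{fresh}.

A fresh push occurs when its block becomes maximal, so it occurs at most once per
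block. Note also that a cut divides one wing into at most three wings and leaves
all other wings unchanged. Thus \emph{the partition of $\pi$ into wings is only
ever refined}.

\begin{lemma}
\label{lem:levels}
The sum of $(t+1)^4$ over all cuts is $O(n)$, and the sum of $(t+1)^3$ over all
stack entries ever created is $O(n)$. Here $t$ is the level of the cut or entry.
\end{lemma}

\begin{proof}
A block plays the role of $B$ in at most three cuts: one in its interior and one
at each of its ends. There are at most $n/2^t$ blocks of level $t$, which gives
the first bound. A cut of level $t$ creates $O(t+1)$ entries, all of level at
most $t$. The initial entries contribute $O(\log^4(2n))$. This gives the second
bound.
\end{proof}

The following lemma is what removes the dependence on the size of the large hull.

\begin{lemma}
\label{lem:push}
All fresh pushes together take $O(n)$ time.
\end{lemma}

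\begin{proof}
Consider fresh pushes onto left stacks. The push of $D$ onto $S$ \emph{hides} a
vertex $v$ if $v$ is a vertex of $\ch(S)$ but not of $\ch(D\cup S)$. Let $w(D)$
be the number of edges of $\ch(S)$ lost in $D\cup S$. By
Lemma~\ref{lem:geometry}(1), the push hides at least $w(D)-1$ vertices.

We claim that a vertex is hidden by at most one such push of each level $t$.
Suppose that pushing $D$ onto $S$ hides $v$, and that a later push of $D'$ onto
$S'$, also of level $t$, hides $v$ again. Let $W$ be the wing containing $v$ just
after the cut that pushed $D$. Wings are only refined, so $D'\cup S'\subseteq W$.
In $W$, the block $D$ is preceded by fewer than $2^t$ indices and is followed by
$S$. Since $D'\ne D$, it follows that $D'\cup S'\subseteq S$. But $v$ is a vertex
of $\ch(S)$, so it is a vertex of $\ch(D'\cup S')$. This is a contradiction.

There are at most $n/2^t$ pushes of level $t$, and by the claim they satisfy
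$\sum_D(2^t+w(D))\le3n$. By Lemma~\ref{lem:merge}, each takes
$O(\sqrt{2^t+w(D)})$ time. By the Cauchy--Schwarz inequality, their total time is
\[
O\Bigl(\sqrt{(n/2^t)\cdot3n}\Bigr)=O(n\,2^{-t/2}).
\]
Summing over $t$ gives $O(n)$.
\end{proof}

A hull edge of a wing or piece created by a cut is \emph{new} if it was not a
hull edge of the wing or piece, respectively, that was divided.

\begin{lemma}
\label{lem:new}
Over all cuts there are fewer than $3n$ new edges of wings, and fewer than $3n$
new edges of pieces. The linked lists of the wings can be maintained in $O(n)$
total time.
\end{lemma}

\begin{proof}
Both partitions are only refined. Dividing an interval in two destroys at most
two hull edges, the bridges. There are fewer than $n$ such divisions, and at most
$n$ hull edges exist at any time. This proves the counts.

Let a wing $W$ be divided, and let $J$ be one of the resulting wings. Write
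$W=X\cup J\cup Z$ in path order. An edge of $\ch(J)$ survives in $W$ exactly when
it survives in both $X\cup J$ and $J\cup Z$. By Lemma~\ref{lem:geometry}(3), these
edges form a contiguous sublist of each list in the record of $J$. We scan both
lists from both ends, stopping at the first surviving edge, which the old
pointers identify in constant time. This finds all new edges in time proportional
to their number plus one. After doing this for every resulting wing, we overwrite
the pointers along the new edges and clear those of one-vertex wings.
\end{proof}

\subsection{Updating the status}

We now compute the status of the main piece $I'=L'\cup R$. It is immediate if
$L'$ or $R$ is empty. If $L$ was covered, then so is $L'$. We assume that none of
these cases applies. Let
\[
\Gamma=\{u:\sigma_L(u)\ge\sigma_R(u)\}.
\]
This set of directions is the closed arc between the old bridge normals, or the
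whole circle if $R$ was covered. Outside $\Gamma$ we still have
$\sigma_R>\sigma_{L'}$, so all bridge normals of $I'$ lie in $\Gamma$.

\paragraph{Sweeps.}
A \emph{sweep} starts at a direction $u\in\Gamma$ with
$\sigma_R(u)>\sigma_{L'}(u)$, given extreme vertices of $L'$ and $R$ in that
direction. It rotates $u$ in a prescribed sense and keeps both vertices up to
date by following the linked lists. It stops when $\sigma_R(u)=\sigma_{L'}(u)$,
at which point the two vertices form a bridge. It also stops at the end of
$\Gamma$, or after a full turn. The next event is always the normal of one of the
two next hull edges, a normal of the segment joining the two current vertices, or
the end of the range. So each event takes constant time.

At every direction in the interior of $\Gamma$ that the sweep passes before
stopping, we have
\[
\sigma_L(u)>\sigma_R(u)>\sigma_{L'}(u).
\]
An edge of $\ch(L')$ with such a normal is not an edge of $\ch(L)$, so it is a new
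edge of a wing. An edge of $\ch(R)$ with such a normal is an edge of $\ch(I')$
but not of $\ch(I)$, so it is a new edge of a piece. We make at most two sweeps
per cut. By Lemma~\ref{lem:new}, all sweeps take $O(n)$ time. It remains to start
them.

\paragraph{Case 1: $I$ had two bridges.}
Consider an old bridge, with normal $u$. If its endpoint in $L$ belongs to $L'$,
it is still a bridge. Otherwise $\sigma_{L'}(u)<\sigma_L(u)=\sigma_R(u)$, and we
sweep from $u$ into $\Gamma$. The other endpoint of the old bridge is extreme in
$R$. An extreme vertex $v$ of $L'$ is incident to a new edge of $\ch(L')$, unless
$|L'|=1$. Indeed, if both edges at $v$ were old, then $v$ would be extreme in $L$
as well, contradicting $\sigma_{L'}(u)<\sigma_L(u)$. So we find $v$ by scanning
the new edges, which Lemma~\ref{lem:new} pays for.

If a sweep crosses all of $\Gamma$ without finding a bridge, then $L'$ is
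covered. Otherwise the two ends of $\Gamma$ yield the two bridges of $I'$.

\paragraph{Case 2: $R$ was covered.}
We must decide whether $R$ is still covered. Querying $\ch(R)$ after every cut
would be too slow, so we remember how far the path stays inside each entry.

Write $R=[m+1,j]$. For an entry $S$ of the left stack, let $\exit(S)$ be the
smallest $x\in R$ with $p_x\notin\ch(S)$, or $\infty$ if there is none. Put
$\exit(\emptyset)=m+1$. While a stack is passed on to main pieces, $m$ stays fixed
and $j$ can only decrease. A stored exit therefore remains valid if we read values
larger than the current $j$ as $\infty$.

If $|S|=1$, then $\exit(S)=m+1$. If $|S|\ge2$, then $\exit(S)$ is the smallest
$x\in R$ such that $p_x$ lies strictly to the right of one of the two edges at
$\last(S)$. Indeed, such a vertex is outside $\ch(S)$. Conversely, if
$x=\exit(S)$ is finite, Lemma~\ref{lem:geometry}(3) shows that one of these edges
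is lost in $S\cup[m+1,x]$, and only $p_x$ can be responsible.

We compute exits on demand and store them. To \emph{evaluate} an entry $D\cup S$
with block $D$, first obtain $x=\exit(S)$, evaluating $S$ recursively if it has no
stored value. Clearly $\exit(D\cup S)\ge x$, so we are done if $x=\infty$.
Otherwise, walk down the right stack to the entry $E$ whose block $C$ contains
$x$. We say that the evaluation \emph{consults} $E$. Let $c$ be its level. There
are at most $c$ maximal blocks after $C$, all smaller than $C$. Two extreme
queries decide whether a block has a vertex to the right of one of the two edges
at $\last(D\cup S)$. We test $C$ and the later blocks in order, and descend
through halves in the first block that has such a vertex. This finds the exit in
$O((c+1)^2)$ time.

To handle Case~2, obtain $x=\exit(L')$. If $x=\infty$, then $R$ is still covered.
Otherwise let $u$ be the normal of an edge at $\last(L')$ that has $p_x$ strictly
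to its right. If $|L'|=1$, take $u=p_x-p_m$ instead. Then
$\sigma_R(u)>\sigma_{L'}(u)$, and $\last(L')$ is extreme in $L'$. An extreme
vertex of $R$ lies outside $\ch(L')$, so its index is at least $x$. We find it by
querying the maximal block containing $x$ and all later ones. We call this step
the \emph{final search}. Then we sweep from $u$ in both senses. Either we find the
two bridges, or we complete a full turn and $L'$ is covered.

\begin{lemma}
\label{lem:exit}
All evaluations and final searches take $O(n)$ time in total.
\end{lemma}

\begin{proof}
Each entry is evaluated at most once. Suppose that an entry of level $t$ is
evaluated. If it consults no entry, or consults one of level at most $t$, we
charge the cost $O((t+1)^2)$ to the evaluated entry. If it consults an entry $E$
of level $c>t$, we charge the cost $O((c+1)^2)$ to the pair $(E,t)$.

We claim that $(E,t)$ is charged at most twice. As long as $E$ is on its stack,
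its block $C$ belongs to the piece owning that stack, and all charges come from
the left stack of this piece. Let the first charge come from the entry $D\cup S$.
Then $C$ contains a vertex $p_x\notin\ch(S)$. A stack holds at most one entry of
each level, so a second charge must come from an entry pushed by a later cut. The
block $B$ of that cut has level greater than $t$. At the time of the first
charge, every block of level greater than $t$ in the left wing was contained in
$S$. Hence $B\subseteq S$, and from that cut on, the left wing is a subset of $S$.
So, from then on, $p_x$ prevents the right wing from being covered for as long as
$E$ exists. Entries of the left stack are evaluated only in cuts before which the
right wing was covered. There is thus no third charge.

A final search costs $O((c+1)^2)$, where $c$ is the level of the entry $E$ whose
block contains $\exit(L')$. We charge it to $E$. After this cut the right wing is
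not covered for as long as $E$ exists, so $E$ receives at most one such charge.

Altogether, an entry of level $c$ and its pairs are charged $O((c+1)^3)$.
Lemma~\ref{lem:levels} completes the proof.
\end{proof}

\subsection{Updating the record}

It remains to compute the record of $I'$ from that of $I$. The edges of $\ch(I)$
with an endpoint in $[i,r]$ form a prefix of the ascending list and a suffix of
the descending list. There are $O(2^t)$ of them, where $t$ is the level of the
cut. Two splits remove them in $O(t+1)$ time. If nothing is removed, then
$\ch(I')=\ch(I)$ and we are done. Otherwise the remaining edges are the old edges
of $\ch(I')$. They form a path, possibly empty, along which the indices rise and
then fall.

The status and the linked lists give the successor of any vertex of $\ch(I')$ in
constant time. If no old edge remains, we walk once around $\ch(I')$, starting at
a bridge or on the hull of the uncovered wing, and build both lists directly.
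Otherwise we walk from the end of the old path to its beginning and collect the
new edges $g_1,\dots,g_z$. The vertex $\first(I')$ is not interior to the old
path, so it is the smallest vertex of this walk. Suppose we reach it after $y$
edges. We append $g_1,\dots,g_y$ and then prepend $g_z,\dots,g_{y+1}$, in these
orders, placing each edge in the ascending or descending list according to the
indices of its endpoints. This takes constant time per new edge.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
The preprocessing takes $O(n)$ time. Lemma~\ref{lem:levels} pays for locating the
cuts, building the minor pieces, popping the stacks, and removing edges from
records. Lemma~\ref{lem:push} pays for the fresh pushes. Lemma~\ref{lem:new} pays
for the linked lists, the sweeps, and the insertion of edges into records.
Lemma~\ref{lem:exit} pays for the remaining work in Case~2. Everything that we
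store is created by the preprocessing or by cuts, so the space is $O(n)$. The
query bounds follow from Lemmas~\ref{lem:finger} and~\ref{lem:extreme}.
\end{proof}

\section{The polygon conversion problems}
\label{sec:polygon}

In this section $P$ is a simple polygon with vertices $p_0,\dots,p_{n-1}$ in
counterclockwise order, and $p_n=p_0$.

\subsection{CSG formulas}

\begin{theorem}
\label{thm:csg}
A CSG formula for a simple polygon with $n$ vertices can be computed in $O(n)$
time.
\end{theorem}

\begin{proof}
We use the recursion of Dobkin et al.~\cite{DGHS}, which we recall. For
$1\le i\le j+1\le n$, let $\gamma(i,j)$ be the path $p_{i-1},\dots,p_{j+1}$ with
its first and last edges extended to infinity. If this curve is simple, let
$\Lambda(i,j)$ be the closed region to its left. In particular, $\Lambda(i,i-1)$
is the halfplane of the edge $p_{i-1}p_i$.

Choose coordinates and indices so that $p_0$ is the unique leftmost vertex and
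$p_s$ is the unique rightmost vertex. The curves $\gamma(1,s-1)$ and
$\gamma(s+1,n-1)$ are simple and meet only at $p_0$ and $p_s$, where they cross.
Hence $P=\Lambda(1,s-1)\cap\Lambda(s+1,n-1)$.

Now suppose that $\gamma(i,j)$ is simple and $i\le j$. Choose $u\ne0$ with
\[
\langle u,p_{i-1}-p_i\rangle\le0\quad\text{and}\quad
\langle u,p_{j+1}-p_j\rangle\le0.
\]
One of the two normals of $p_{i-1}p_i$ will do. Let $p_r$ be extreme in $[i,j]$
in direction $u$. Then $\gamma(i,j)$ lies in a closed halfplane with $p_r$ on its
boundary. Extend the two edges at $p_r$ beyond $p_r$. Each extension either leaves
the halfplane or runs along its boundary, and by general position it does not meet
$\gamma(i,j)$ again. So $\gamma(i,r-1)$ and $\gamma(r+1,j)$ are simple and meet
only at $p_r$, where they cross. They divide the plane into four regions, one of
which is bounded by $\gamma(i,j)$. It follows that
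\[
\Lambda(i,j)=
\begin{cases}
\Lambda(i,r-1)\cap\Lambda(r+1,j)&\text{if $P$ turns left at $p_r$,}\\
\Lambda(i,r-1)\cup\Lambda(r+1,j)&\text{if $P$ turns right at $p_r$.}
\end{cases}
\]
Recursing on both terms produces a formula with one leaf for each edge of $P$.

Apply Theorem~\ref{thm:cut} to $p_1,\dots,p_{n-1}$ and cut the edges at $p_s$. In
each recursive call, $[i,j]$ is a piece. The call makes one extreme query and at
most two cuts, which isolate $p_r$. The cuts take $O(n)$ time in total, and the
query takes $O(\log(2+d))$ time, where $d=\min\{r-i,j-r\}$.

We bound the queries by the standard argument that charges the smaller side.
Restrict the recursion tree to intervals of size at least $2^t$. Its leaves are
disjoint intervals, and every call with $d\ge2^t$ is a branching node. There are
therefore at most $n/2^t$ such calls. Summing over $t$ shows that all queries take
$O(n)$ time.
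\end{proof}

\subsection{Convex differences trees}

The root of the convex differences tree of $P$ stores the hull of $P$. Each hull
edge that is not an edge of $P$, together with the boundary chain that it spans,
encloses a simple polygon called a \emph{pocket}. The subtrees of the root are the
trees of the pockets.

\begin{theorem}
\label{thm:cdt}
The convex differences tree of a simple polygon with $n$ vertices, including the
hulls at all its nodes, can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
Compute the root hull in linear time~\cite{Melkman}. The chains of its pockets
have total size $O(n)$. Apply Theorem~\ref{thm:cut} to each of them, using splits
at vertices as in the remark after that theorem.

A pocket at any depth is given by a subpath $[a,b]$ such that $p_ap_b$ is an edge
of $\ch([a,b])$. Report this hull. By Lemma~\ref{lem:geometry}(2), its vertices
appear in the order $a=r_0<r_1<\dots<r_h=b$ or its reverse, with $h\ge2$. Split at
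$r_1,\dots,r_{h-1}$ and recurse on the subpaths $[r_q,r_{q+1}]$ that have an
interior vertex. These are exactly the child pockets. Each vertex is split at most
once, and the size of a reported hull is at most three times the number of splits
made for it. Reports and splits therefore take $O(n)$ time in total.
\end{proof}

\section{Tight bounds for line simplification}
\label{sec:dp}

An algebraic computation tree for line simplification takes the coordinates and
the tolerance as input. It may use $+,-,\times,/,\sqrt{\ }$, real constants, and
sign tests. Each leaf is labeled with the set of retained indices.

\begin{theorem}
\label{thm:dp}
Consider Douglas--Peucker simplification of simple paths with $n$ vertices, of
which at most $k$ are retained, where $5\le k\le n$.
\begin{enumerate}
\item With distances measured to lines, the output can be computed in
$O(n+k\log n)$ time, without knowing $k$ in advance.
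\item Every algebraic computation tree for the problem needs
$\Omega(n+k\log n)$ steps on some such input. This holds for $x$-monotone paths in
general position, for distances to lines or to segments, and for any rule for
breaking ties.
\end{enumerate}
\end{theorem}

For part~(1), use Theorem~\ref{thm:cut} to keep the interior vertices of each call
as a piece. Two extreme queries find the farthest vertex in $O(\log n)$ time, and
at most two cuts isolate it. There are $O(k)$ calls. The rest of this section
proves part~(2).

\subsection{The construction}

Let $K\ge1$, $N\ge2$, and $z=(z_1,\dots,z_K)\in[1,N]^K$. We build a path whose
simplification tests, for each $t$, whether $z_t$ is within $1/4$ of an integer.
Put
\[
M=100N,\qquad x_t=M^{t+1},\qquad y_t=x_t^3\qquad(0\le t\le K).
\]
The \emph{core} consists of the points $c_s=(s,s^2)$ for $s=1,\dots,N$. Let
$\ell_0=0$, and for $t\ge1$ let
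\[
\ell_t(a)=2z_ta-z_t^2+\tfrac1{16}.
\]
The graph of $\ell_t$ is a tangent of the parabola, raised by $1/16$, and
\begin{equation}
\label{eq:core}
s^2-\ell_t(s)=(s-z_t)^2-\tfrac1{16}.
\end{equation}
\emph{Gadget} $t$ consists of the points
\[
A_t=\bigl(-x_t,\;y_t+\ell_t(-x_t)\bigr),\quad
U_t=\bigl(-\tfrac{x_t}2,\;2y_t+\ell_t(-\tfrac{x_t}2)\bigr),\quad
B_t=\bigl(x_t,\;y_t+\ell_t(x_t)\bigr),
\]
except that gadget $0$ has no point $U_0$. The path is
\[
A_K,U_K,\;A_{K-1},U_{K-1},\;\dots,\;A_1,U_1,\;A_0,\;c_1,\dots,c_N,\;
B_0,B_1,\dots,B_K.
\]
It has $3K+N+2$ vertices, whose abscissae are strictly increasing integers. See
Figure~\ref{fig:gadget}. The point of the construction is that $U_t$ and the graph
of $\ell_t$ are equally far from the line $A_tB_t$, on opposite sides.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
\draw[dashed] (-4.5,1.5)--(4.5,1.5);
\draw[dotted,thick] (-4.5,0)--(4.5,0) node[right]{$\ell_t$};
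\draw (-4.5,1.5)--(-2.25,3)--(-1.4,0.35)--(-0.7,0.7)--(-0.4,0.2);
\draw (0.4,0.2)--(1.4,0.35)--(4.5,1.5);
\draw[very thick] (-0.4,0.2) parabola bend (0,0.04) (0.4,0.2);
\fill (-4.5,1.5) circle (1.5pt) node[left]{$A_t$};
\fill (-2.25,3) circle (1.5pt) node[above]{$U_t$};
\fill (4.5,1.5) circle (1.5pt) node[right]{$B_t$};
\fill (-1.4,0.35) circle (1.5pt) node[left]{$A_{t-1}$};
\fill (-0.7,0.7) circle (1.5pt) node[above]{$U_{t-1}$};
\fill (1.4,0.35) circle (1.5pt) node[above]{$B_{t-1}$};
\node[below] at (0,0) {smaller gadgets and the core};
\end{tikzpicture}
\caption{Two consecutive gadgets, not to scale. The vertex $U_t$ is the farthest
from the dashed line unless the core reaches the dotted line.}
\label{fig:gadget}
\end{figure}

For all $s,t$ and $|a|\le x_s$ we have
\begin{equation}
\label{eq:small}
|\ell_t(a)|\le2Nx_s+N^2\le y_s/100.
\end{equation}
So the ordinates in gadget $s$ lie in $[0.99y_s,\,2.01y_s]$. Those of the core lie
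in $[1,y_0)$.

Finally, multiply all ordinates by $\eta=1/(6y_K)$ and set
$\varepsilon=\eta y_0$. The ordinates now lie in $(0,1/2)$. For $i<r<j$, both
$\langle p_r-p_i,p_j-p_i\rangle$ and $\langle p_r-p_j,p_i-p_j\rangle$ are at least
$2-1/4>0$. Thus the distance from $p_r$ to the line $p_ip_j$ equals its distance
to the segment. This distance is the vertical distance times a factor in
$[1/2,1]$ that depends only on $i$ and $j$.

We may therefore work with \emph{unscaled vertical distances}. They select the
same farthest vertices. A maximum of at most $y_0$ ends a call, and a maximum of
at least $4y_0$ causes a split.

\begin{lemma}
\label{lem:round}
Let $1\le t\le K$, and let $\Delta_t$ be the distance from $z_t$ to the nearest
integer. The call on the subpath from $A_t$ to $B_t$ splits at $U_t$ or at a core
vertex. It splits at $U_t$ if $\Delta_t>1/4$, and at a core vertex if
$\Delta_t<1/4$. If it splits at $U_t$, the next two splits are at $A_{t-1}$ and
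$B_{t-1}$, leaving only single edges and the subpath from $A_{t-1}$ to $B_{t-1}$.
\end{lemma}

\begin{proof}
Write $X=x_t$, $Y=y_t$, $x=x_{t-1}$, and $y=y_{t-1}$. Then $Y=M^3y$ and
$Yx/X=M^2y$. Call the vertices from $A_{t-1}$ to $B_{t-1}$, inclusive,
\emph{inner}. An inner vertex $(a,b)$ has $|a|\le x$ and $0<b<3y$. Unless it is
$A_{t-1}$ or $B_{t-1}$, it has $|a|\le x/2$. Put $\delta=b-\ell_t(a)$.
By~\eqref{eq:small}, $|\delta|<4y$. Moreover, if the vertex belongs to a gadget
$s$, then $\delta\ge0.98y_s>0$.

\emph{First split.} The line $A_tB_t$ is the graph of $Y+\ell_t$. The vertex $U_t$
has distance exactly $Y$ from it, and an inner vertex has distance $Y-\delta>0$.
So every inner gadget vertex is closer than $U_t$. By~\eqref{eq:core}, the core
vertex $c_s$ is farther than $U_t$ exactly when $|s-z_t|<1/4$, and closer exactly
when $|s-z_t|>1/4$. The maximum is at least $Y>4y_0$, so the call splits as
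claimed. Suppose that it splits at $U_t$.

\emph{Second split.} The interior vertices of the subpath from $U_t$ to $B_t$ are
the inner vertices. The line $U_tB_t$ is the graph of
$\ell_t(a)+\frac53Y-\frac{2Y}{3X}a$. An inner vertex lies below it at distance
\[
\tfrac53Y-\tfrac{2Y}{3X}\,a-\delta>Y.
\]
For $A_{t-1}$ this is at least $\frac53Y+\frac23M^2y-4y$. For every other inner
vertex it is at most $\frac53Y+\frac13M^2y+4y$. Since $M\ge200$, the split is at
$A_{t-1}$.

\emph{Third split.} The line $A_{t-1}B_t$ has slope
\[
\rho\ge\frac{0.99Y-3y}{X+x}\ge\frac{Y}{2X},
\]
so $\rho x\ge M^2y/2$. The distance of an inner vertex $(a,b)$ from this line
differs from $\rho(a+x)$ by at most $3y$. For $B_{t-1}$ it is therefore at least
$2\rho x-3y>4y_0$. For every other interior vertex it is at most
$\frac32\rho x+3y$, which is smaller. The split is at $B_{t-1}$.

The three other parts, $A_tU_t$, $U_tA_{t-1}$, and $B_{t-1}B_t$, are single edges.
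\end{proof}

The path is in general position for every $z$. No three core points are collinear.
For any other triple, let $t$ be the largest index of a gadget that it meets, and
call the core and the gadgets with smaller indices \emph{lower}. The three points
of a gadget are not collinear, and a line through two points of gadget $t$ passes
above all lower vertices. A line from gadget $t$ to a lower vertex has absolute
slope at least $x_t^2/2$. A line through two lower vertices has smaller absolute
slope: at most $2N$ if both are in the core, and otherwise at most $12x_s^2$,
where $s<t$ is the largest index of a gadget involved.

\subsection{The lower bound}

We use the following theorem of Ben-Or~\cite{BenOr}. There are constants
$\alpha,\beta>0$ such that every algebraic computation tree deciding membership in
a subset of $\mathbb{R}^K$ with $C$ connected components has depth at least
$\alpha\log C-\beta K$.

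\begin{proof}[Proof of Theorem~\ref{thm:dp}(2)]
The bound $\Omega(n)$ is immediate. To certify that all interior vertices are
within the tolerance, a computation must use the ordinate of each of them.

For the other term, assume that $n$ is large, and put
\[
K=\bigl\lfloor\tfrac13\min\{k-2,\,n/4\}\bigr\rfloor,\qquad N=n-3K-2.
\]
Then $K=\Omega(k)$, $3K+2\le k$, and $N\ge n/2$. Define
\[
W=\{z\in[1,N]^K:\Delta_t>1/4\text{ for all }t\}.
\]
This is a union of $(N-1)^K$ open boxes with pairwise disjoint closures.

If $z\in W$, then Lemma~\ref{lem:round} shows that the recursion reaches the
subpath from $A_0$ to $B_0$. That call returns, since all core vertices are within
vertical distance $y_0$ of the line $A_0B_0$. The output consists of exactly the
$3K+2$ gadget vertices.

If $z\in[1,N]^K$ is not in the closure $\overline W$, then $\Delta_t<1/4$ for some
$t$. By Lemma~\ref{lem:round}, the recursion either retains a core vertex before
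reaching gadget $t$, or reaches gadget $t$ and retains one there.

Suppose a tree computes the simplification, and uses at most $\tau$ steps whenever
at most $k$ vertices are retained. We obtain a tree on input $z$ as follows. Check
that $z\in[1,N]^K$ and compute the gadget vertices. This takes $O(K)$ steps, since
the core and the numbers $x_t,y_t,\eta,\varepsilon$ are constants. Then run the
given tree for at most $\tau$ steps. Accept if it terminates and retains exactly
the gadget vertices, and reject otherwise.

The accepted set $W'$ satisfies $W\subseteq W'\subseteq\overline W$, so it has
$(N-1)^K$ connected components. Ben-Or's theorem gives
\[
\tau+O(K)\ge\alpha K\log(N-1)-\beta K,
\]
and hence $\tau=\Omega(k\log n)$.
\end{proof}

\paragraph{Remark.}
The coordinates in this construction span a range exponential in $k\log n$. The
theorem concerns the algebraic model, as does the classical $\Omega(n\log n)$
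bound for convex hulls. It does not exclude faster word-RAM algorithms for short
integer coordinates, or faster algorithms for other simplification rules.

\end{document}
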